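# Small blocks of exchangeable partitions: a proof by random deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg proved that if the number of blocks of an exchangeable random partition grows like $n^\alpha\ell(n)$ in probability, then so does the number of blocks of each fixed size, with an explicit constant. We give an elementary proof of about half a page. It uses no block frequencies, Poissonization, Tauberian theorem or concentration estimate for the block counts. The same proof allows a random limit and overlapping blocks. We also prove a converse.

## 1. The theorem and its history

A random partition $\Pi$ of $\mathbb N=\{1,2,\dots\}$ is *exchangeable* if its law is invariant under all permutations that move finitely many integers. Let $K_n$ be the number of blocks of its restriction to $[n]=\{1,\dots,n\}$, with $K_0=0$. Let $K_{n,r}$ be the number of these blocks of size $r$. A measurable function $\ell:(0,\infty)\to(0,\infty)$ is *slowly varying* if $\ell(cy)/\ell(y)\to1$ as $y\to\infty$ for every $c>0$.

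**Theorem 1** (Schweinsberg [S, Theorem 2]). *Let $\Pi$ be an exchangeable random partition of $\mathbb N$, let $0<\alpha<1$, and let $\ell$ be slowly varying. If*

$$
\frac{K_n}{n^\alpha\ell(n)}\to\Gamma(1-\alpha)\quad\text{in probability},\tag{1}
$$

*then for every $r\ge1$,*

$$
\frac{K_{n,r}}{n^\alpha\ell(n)}\to\frac{\alpha\,\Gamma(r-\alpha)}{r!}\quad\text{in probability}.
$$

### Previous proofs

The version with almost sure convergence in both hypothesis and conclusion is essentially due to Karlin [K]; see also [GHP, Corollary 21] and [B, Theorem 1.11]. Its proof uses Poissonization and a Tauberian theorem. Passing to a subsequence does not reduce Theorem 1 to that result, whose hypothesis concerns the whole sequence $(K_n)$.

The only earlier proof of Theorem 1 that I know is Schweinsberg's [S, Section 2]. It has four stages.

1. Kingman's representation theorem supplies the random block frequencies.
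2. Strong laws from [GHP] compare the block counts with their Poissonized conditional means.
3. Five lemmas establish a Tauberian theorem in probability for the frequencies, using Potter's bounds, truncation and the Stone–Weierstrass theorem.
4. A Riemann sum estimate leads from the frequencies back to $K_{n,r}$.

### What is new

The proof below needs none of these stages. Delete each element of $[n]$ with probability $z$, and consider the fraction of blocks that survive. By exchangeability, this fraction tends to $(1-z)^\alpha$ in probability. It is bounded, so its conditional mean given $\Pi$ has the same limit. That conditional mean is exactly one minus the generating function of the proportions $K_{n,r}/K_n$, and it remains only to compare coefficients.

The formula for the expected number of species in a subsample is classical; see Good and Toulmin [GT] and Hurlbert [H]. In linguistics it is used to relate smoothed vocabulary growth curves, including power laws, to expected frequency spectra; see Dębowski [D, §§3.4 and 4.1] and the references there. Our comparison of coefficients is the elementary argument behind the continuity theorem for generating functions [F, §XI.6]. The contribution here is to combine these with exchangeability and the boundedness of the surviving fraction, which gives convergence of the random counts themselves.

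Section 2 proves Theorem 1 in full. The intermediate result of [S] on block frequencies is bypassed and is not reproved. Section 3 gives extensions, which are not needed for Theorem 1.

## 2. Proof of Theorem 1

By the binomial series,

$$
1-(1-z)^\alpha=\sum_{r\ge1}p_rz^r,\qquad
p_r=\frac{\alpha}{r!}\prod_{i=1}^{r-1}(i-\alpha)\in[0,1].\tag{2}
$$

Since $\Gamma(1-\alpha)\,p_r=\alpha\Gamma(r-\alpha)/r!$, it suffices by (1) to show that

$$
d_{n,r}:=\frac{K_{n,r}}{K_n}-p_r\quad\text{satisfies}\quad \mathbb E|d_{n,r}|\to0\quad\text{for every } r.
$$

Slow variation gives $\ell(\lfloor qn\rfloor)/\ell(n)\to1$ for $q>0$. Hence (1) implies

$$
\frac{K_{\lfloor qn\rfloor}}{K_n}\to q^\alpha\quad\text{in probability, for every }q\in(0,1).\tag{3}
$$

**Step 1: delete at random.** For a finite set $A$, let $K(A)$ be the number of blocks of $\Pi$ that meet $A$. Fix $z\in(0,1)$. Delete each element of $[n]$ with probability $z$, independently of the other elements and of $\Pi$. Let $A_n$ be the set that remains, and put

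$$
Y_n=K(A_n)/K_n\in[0,1].
$$

Any fixed $A\subseteq[n]$ of size $m$ is mapped to $[m]$ by a permutation of $[n]$, and such a permutation leaves $K_n$ unchanged. By exchangeability, $K(A)/K_n$ has the same law as $K_m/K_n$. Conditioning on $A_n$ shows that $Y_n$ has the same law as $K_{|A_n|}/K_n$.

Let $0<q<1-z<q'<1$. By the weak law of large numbers for $|A_n|$, with probability tending to one we have

$$
K_{\lfloor qn\rfloor}\le K_{|A_n|}\le K_{\lfloor q'n\rfloor}.
$$

Divide by $K_n$, apply (3), and let $q,q'\to1-z$. This gives $Y_n\to(1-z)^\alpha$ in probability.

**Step 2: average over the deletions.** A block with $r$ elements in $[n]$ meets $A_n$ with probability $1-z^r$. Therefore

$$
\mathbb E[Y_n\mid\Pi]=1-\sum_{r\ge1}\frac{K_{n,r}}{K_n}z^r=(1-z)^\alpha-\sum_{r\ge1}d_{n,r}z^r.\tag{4}
$$

By Jensen's inequality, Step 1 and bounded convergence,

$$
\mathbb E\Big|\sum_{r\ge1}d_{n,r}z^r\Big|\le\mathbb E\big|Y_n-(1-z)^\alpha\big|\to0.\tag{5}
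$$

**Step 3: compare coefficients.** Fix $r\ge1$, and assume inductively that $\mathbb E|d_{n,s}|\to0$ for $1\le s<r$. Since $|d_{n,s}|\le1$ for all $s$,

$$
z^r|d_{n,r}|\le\Big|\sum_{s\ge1}d_{n,s}z^s\Big|+\sum_{s<r}|d_{n,s}|+\frac{z^{r+1}}{1-z}.
$$

Take expectations and use (5) to get

$$
\limsup_{n\to\infty}\mathbb E|d_{n,r}|\le\frac{z}{1-z}.
$$

Letting $z\downarrow0$ completes the induction and the proof. ∎

**Remark on slow variation.** The fact $\ell(\lfloor qn\rfloor)/\ell(n)\to1$ is standard: the convergence $\ell(cy)/\ell(y)\to1$ is uniform for $c$ in compact subsets of $(0,\infty)$ [BGT, Theorem 1.2.1].

Even this can be avoided, because Step 1 needs (3) only for rational $q=u/v\in(0,1)$. By (1) and the definition of slow variation, $K_{uk}/K_{vk}\to q^\alpha$ in probability as $k\to\infty$. This limit is not $1$, so $(K_n)$ is almost surely not eventually constant, that is, $K_n\to\infty$ almost surely. With $k=\lfloor n/v\rfloor$, the numbers $K_{\lfloor qn\rfloor}$ and $K_n$ differ from $K_{uk}$ and $K_{vk}$, respectively, by at most $v$. This gives (3) for rational $q$.

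## 3. Extensions

### 3.1 Random limits

Steps 1–3 use only exchangeability and (3). Suppose that $K_n/(n^\alpha\ell(n))\to S$ in probability, where $S$ is a random variable with $0<S<\infty$ almost surely. Then (3) still holds, because $S$ cancels in the ratio. Hence

$$
\frac{K_{n,r}}{n^\alpha\ell(n)}\to p_rS\quad\text{in probability.}
$$

### 3.2 Overlapping blocks

Step 2 uses only linearity of expectation, so the blocks need not be disjoint.

Let $(B_i)$ be a random countable family of subsets of $\mathbb N$, with overlaps and repetitions allowed, in which each integer belongs to finitely many $B_i$. Call the family *exchangeable* if, for each $n$, the joint law of the counts

$$
\#\{i:B_i\cap[n]=C\},\qquad\emptyset\ne C\subseteq[n],
$$

is invariant under permutations of $[n]$. Put

$$
K(A)=\#\{i:B_i\cap A\neq\emptyset\},\qquad K_n=K([n]),\qquad K_{n,r}=\#\{i:|B_i\cap[n]|=r\}.
$$

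**Theorem 2.** *Theorem 1 holds with any such exchangeable family in place of $\Pi$.*

*Proof.* Repeat the proof of Theorem 1 with the convention $0/0=0$. The only change is that (4) holds on $\{K_n>0\}$, while on $\{K_n=0\}$ we have $|\sum_r d_{n,r}z^r|=\sum_rp_rz^r\le1$. This adds $\mathbb P(K_n=0)$ to the bound in (5), and $\mathbb P(K_n=0)\to0$ by (1). ∎

In population genetics, take $B_i$ to be the set of individuals that carry the $i$th mutation. Then $(K_{n,r})_r$ is the *site* frequency spectrum. Berestycki, Berestycki and Limic [BBL, §1.2] note that Schweinsberg's approach gave the allele frequency spectrum but not the site frequency spectrum. They obtain both, almost surely, for a class of $\Lambda$-coalescents. Theorem 2 gives the site frequency spectrum in probability for any exchangeable model whose number of mutations satisfies (1).

### 3.3 A converse

Condition (3) is also necessary for $K_{n,r}/K_n\to p_r$, and it already follows from the case $r=1$. Define $p_r$ by (2) for all $\alpha\in[0,1]$.

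**Theorem 3.** *Let $\Pi$ be an exchangeable random partition of $\mathbb N$ that has infinitely many blocks almost surely, and let $0\le\alpha\le1$. The following are equivalent, with all limits in probability.*

- (a) *$K_{\lfloor qn\rfloor}/K_n\to q^\alpha$ for every $q\in(0,1)$.*
- (b) *$K_{n,r}/K_n\to p_r$ for every $r\ge1$.*
- (c) *$K_{n,1}/K_n\to\alpha$.*

The proof uses a form of the Good–Turing identity [G]. For smoothed expected counts, the corresponding relation between singletons and growth appears in [D, §3.4].

*Proof.* Steps 1–3 prove (a)⇒(b) for every $\alpha\in[0,1]$. The implication (b)⇒(c) holds because $p_1=\alpha$.

Assume (c). Fix $q\in(0,1)$, put $m=\lfloor qn\rfloor$, and take $n$ large enough that $m\ge1$. Let $I_j=K_j-K_{j-1}$. This is the indicator that $j$ is a singleton in the restriction of $\Pi$ to $[j]$.

The σ-fields $\mathcal G_j=\sigma(K_{i,r}:i\ge j,\ r\ge1)$ decrease in $j$, and the variables generating $\mathcal G_j$ are unchanged by permutations of $[j]$. So, given $\mathcal G_j$, all elements of $[j]$ are equally likely to be singletons in this restriction. Hence

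$$
\mathbb E[I_j\mid\mathcal G_j]=K_{j,1}/j.
$$

For $j\ge2$, put $\xi_j=(I_j-K_{j,1}/j)/K_j$. Then $\xi_j$ is $\mathcal G_{j-1}$-measurable and $\mathbb E[\xi_j\mid\mathcal G_j]=0$, so the $\xi_j$ are orthogonal. Bounding each conditional variance by the conditional second moment gives

$$
\mathbb E\Big(\sum_{j=m+1}^n\xi_j\Big)^2
\le\mathbb E\sum_{j=m+1}^n\frac{I_j}{K_j^2}
=\mathbb E\sum_{k=K_m+1}^{K_n}\frac1{k^2}
\le\mathbb E\frac1{K_m}\to0.
$$

By (c) and bounded convergence, $\mathbb E|K_{j,1}/K_j-\alpha|\to0$. Also $\sum_{j=m+1}^n1/j\to\log(1/q)$. Therefore

$$
\sum_{k=K_m+1}^{K_n}\frac1k
=\sum_{j=m+1}^n\frac{I_j}{K_j}
=\sum_{j=m+1}^n\xi_j+\sum_{j=m+1}^n\frac1j\cdot\frac{K_{j,1}}{K_j}
\to\alpha\log\frac1q
$$

in probability. The left side differs from $\log(K_n/K_m)$ by at most $1/K_m$, which tends to zero. This proves (a). ∎
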